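\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\im}{\mathrm{Im}\,}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Resolution of singularities in Poisson and generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Poisson structure usually acquires poles when one blows up, so Hironaka's theorem is false for Poisson varieties. We prove a substitute which is valid in every dimension. Every complex Poisson variety has a projective birational Poisson model with terminal singularities, and every Poisson divisor can be made divisorially log terminal by a Poisson modification. In fact the bracket lifts to every relative minimal model. Examples show that neither smooth nor orbifold models exist in general. For generically symplectic structures with log canonical type change divisor we determine the singularities that are left, and remove them by a blow-up of symplectic type. The result is a generalized complex orbifold whose type changes along a normal crossing divisor.
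\end{abstract}

\tableofcontents

\section{Introduction}

By Hironaka's theorem every complex variety can be made smooth, and every divisor can be given normal crossings, by a sequence of blow-ups. If the variety carries a Poisson structure one would like the bracket to survive this process. It survives normalization, by a theorem of Kaledin \cite{Kal}, and on a surface it survives the minimal resolution. In higher dimensions there is an obstruction at the very first step. Polishchuk \cite{Pol} showed that the bracket lifts to the blow-up of a Poisson submanifold only if the conormal Lie algebras are Abelian or belong to one other explicit family, and nothing forces the centres of a resolution algorithm to be of this kind.

\medskip\noindent
The same obstruction governs generalized complex geometry. By Bailey's theorem \cite{Bai} the type change loci of a generalized complex structure are modelled on the degeneracy loci of holomorphic Poisson structures, and these are typically very singular \cite{GP}. The structures that are best understood are the \textsl{stable} ones, whose type changes along a smooth or normal crossing divisor \cite{CG,CKW}. Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL} introduced two kinds of blow-up, one of complex and one of symplectic type. They used the first to give normal crossings to the complex locus in real dimension four, where Polishchuk's condition is empty. In complex dimension three, Lapointe, Matviichuk, Pym and Zupan \cite{LMPZ} used weighted blow-ups to reduce the singularities of Poisson subvarieties of smooth threefolds to a short list, which for surfaces consists of Du Val points. We know of no resolution theorem for general Poisson structures beyond these dimensions.

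\medskip\noindent
In this paper we prove one in all dimensions. Instead of looking for admissible centres we resolve without regard to the bracket, and then run the minimal model program over the original variety. We show that the program contracts every divisor along which the bracket has acquired a pole. Consequently \textsl{every Poisson variety has a Poisson model with terminal singularities, and every Poisson divisor has a divisorially log terminal Poisson model} (Theorem \ref{main}). There is no hypothesis on the singularities, on the rank or on the isotropy Lie algebras. For symplectic singularities, and more generally for log terminal ones, the first statement is a consequence of extension theorems for differential forms \cite{Nam,GKKP}. The new case is that of worse singularities, where forms do not extend. There we restrict the polar part of the tensor to an exceptional divisor, as is done for forms in \cite{GKK}, and contradict the positivity theorem of Campana and P\u{a}un \cite{CP}.

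We then apply this to the type change divisor of a generically symplectic structure. If this divisor is log canonical, we show that the model above is locally a finite quotient of the product of a normal crossing pair and a symplectic singularity. The second factor cannot in general be resolved in the Poisson category, but it can be resolved by a blow-up of symplectic type. Used together, the two kinds of blow-up thus produce \textsl{a stable generalized complex orbifold} (Theorem \ref{gc}).

Our results are for algebraic varieties. Theorem \ref{gc} applies to a generalized complex manifold only if the structure is algebraic near the singularities to be resolved; we do not glue the construction across arbitrary charts. Also, in contrast with \cite{LMPZ}, the embedded statement is for divisors only, and its ambient space need not be an orbifold.

\medskip\noindent
Section \ref{prelim} collects definitions and states the results that we quote. Section \ref{tensors} contains the lifting theorem for logarithmic tensors, and Section \ref{models} the resolution theorem for Poisson varieties. Stable generalized complex models are constructed in Section \ref{stable}. In Section \ref{limits} we give an example which admits no further Poisson blow-up.

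\section{Poisson and Birational Geometry}
\label{prelim}

A \textsl{variety} is an irreducible quasi-projective variety over $\C$, and a \textsl{modification} is a projective birational morphism $\pi:X'\to X$. A \textsl{divisor over} $X$ is a prime divisor on some normal modification. A Poisson structure $\sigma$ on $X$ is a Lie bracket on $\mcO_X$ which is a derivation in each argument. It extends uniquely to rational functions.

\begin{defn}
We say that $\sigma$ \textsl{lifts} to a modification $X'$ if the bracket preserves $\mcO_{X'}$. We say that $\sigma$ is \textsl{regular along} a divisor $E$ over $X$ if it is a holomorphic bivector at the general point of $E$.
\end{defn}

\noindent
If $\sigma$ lifts then $\pi$ is a Poisson map. If $X'$ is normal, then $\sigma$ lifts if and only if it is regular along every prime divisor of $X'$. A Poisson structure always lifts to the normalization \cite{Kal}.

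A \textsl{pair} $(X,D)$ consists of a normal variety and a reduced divisor. Its \textsl{snc locus} is the open set where $X$ is smooth and $D$ has simple normal crossings; the complement has codimension at least two. A \textsl{logarithmic tensor} on $(X,D)$ is a section of $T_X(-\log D)^{\otimes k}$ over the snc locus, for some $k$. This is a condition at the general points of prime divisors. A Poisson bivector is logarithmic precisely when all components of $D$ are Poisson subvarieties. For a normal modification $\pi:X'\to X$ we always write
\begin{align*}
D':=\pi^{-1}_\ast D+\text{(the sum of all $\pi$-exceptional prime divisors)}.
\end{align*}

We use the terminology of \cite{KM,Kol}. If $K_X+D$ is $\Q$-Cartier, the \textsl{discrepancy} $a(E,X,D)$ is the coefficient of $E$ in $K_{X'}-\pi^\ast(K_X+D)$, and $a(E,X):=a(E,X,0)$. The variety $X$ is \textsl{terminal}, \textsl{canonical} or \textsl{klt} if $a(E,X)$ is $>0$, $\geq 0$ or $>-1$ respectively, for all exceptional $E$. The pair is \textsl{log canonical} if all discrepancies are $\geq -1$. It is \textsl{divisorially log terminal} (dlt) if moreover they are $>-1$ whenever the image of $E$ lies outside the snc locus. Terminal varieties are smooth in codimension two, and canonical surface singularities are the Du Val points. If $(X,D)$ is dlt then $X$ has rational singularities, and it is klt when $\Q$-factorial. Moreover, every non-empty intersection of components of $D$ is normal of the expected codimension, and inherits by adjunction a $\Q$-divisor with which it is again dlt \cite[Sections 4.1 and 4.2]{Kol}.

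Besides the minimal model program of \cite{BCHM} we need three results. The first is the negativity lemma.

\begin{lem}(\cite[Lemma 3.6.2]{BCHM}, \cite[Lemma 3.39]{KM})
\label{neg}
Let $\pi:X'\to X$ be a modification of normal varieties and $P$ a $\Q$-Cartier divisor on $X'$.
\begin{itemize}
\item[i)] If $P$ is non-zero, effective and exceptional, then some component $E$ of $P$ is covered by a family of contracted curves $C$ with $P\cdot C<0$. In particular $P$ is not pseudoeffective on any component of a general fibre of $E\to\pi(E)$.
\item[ii)] If $-P$ is nef over $X$ and $\pi_\ast P$ is effective, then $P$ is effective.
\end{itemize}
\end{lem}

\begin{thm}(\cite{KS}; for klt varieties \cite{GKKP})
\label{ext}
On a complex space with rational singularities, every holomorphic form on the smooth locus extends holomorphically to any resolution.
\end{thm}

\noindent
For the third, let $Y$ be a projective manifold and $\Delta=\sum\delta_i\{y_i=0\}$ a $\Q$-divisor with simple normal crossing support and $0\leq\delta_i\leq 1$. On a suitable finite cover $q:\widehat Y\to Y$, called \textsl{adapted}, the forms $dy_i/y_i^{\delta_i}$ generate a vector bundle $q^\ast\Omega^1(Y,\Delta)$. If $\delta_i=1-1/m$ and $y_i=u^m$, then this generator is a constant multiple of $du$.

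\begin{thm}(\cite[Theorem 1.3]{CP})
\label{cp}
If $K_Y+\Delta$ is pseudoeffective, then every torsion-free quotient of a tensor power of $q^\ast\Omega^1(Y,\Delta)$ has non-negative degree against $q^\ast\alpha$, for each movable curve class $\alpha$ on $Y$.
\end{thm}

\noindent
By \cite{BDPP} this has the following consequence. If $M$ is a line bundle on $Y$ and there is a non-zero map $q^\ast\Omega^1(Y,\Delta)^{\otimes j}\to q^\ast M$ for some $j\geq 0$, then $M$ is pseudoeffective.

\medskip\noindent
Finally we recall how generalized complex structures are described by spinors \cite{Gua}. Such a structure, with zero $3$--form, is a line bundle of complex differential forms whose local generators $\rho$ are pure, satisfy $(\rho,\bar\rho)_{Ch}\neq0$ for the Chevalley pairing, and have an involutive annihilator. We call it \textsl{stable} if the degree zero part of $\rho$ is locally a product $z_1\cdots z_s$ of complex functions which form part of a coordinate system; self-crossings are thus allowed, as in \cite{CKW}. On an orbifold these notions are defined invariantly in the charts. A holomorphic Poisson structure $\sigma$ defines a generalized complex structure $\J_\sigma$. Where $\sigma$ is invertible, $\J_\sigma$ has spinor $e^{\Omega}$, with $\Omega:=-\sigma^{-1}$.

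\begin{lem}
\label{spinor}
Let $D$ be a normal crossing divisor on a complex orbifold, with local equation $z_1\cdots z_s$. Let $\Omega$ be a closed holomorphic $2$--form with logarithmic poles on $D$, and $\kappa$ a closed real $2$--form. If $\im\Omega+\kappa$ is non-degenerate on the real bundle underlying $T(-\log D)$, then $\rho=z_1\cdots z_s\,e^{\Omega+i\kappa}$ defines a stable generalized complex structure.
\end{lem}
\begin{proof}
All powers of $\Omega$ are logarithmic, so $\rho$ is smooth. In complex dimension $n$, the pairing $(\rho,\bar\rho)_{Ch}$ is a non-zero constant times $|z_1\cdots z_s|^2(\im\Omega+\kappa)^n$, which is a volume form by hypothesis. In particular $\rho$ has no zeros. Purity and involutivity hold off $D$, hence everywhere by continuity.
\end{proof}

\section{Resolving singularities}

\subsection{Logarithmic tensors}
\label{tensors}

We first single out the modifications to which tensors will lift. A relative minimal model of the pair would do, but these are not known to exist in general. The following standard approximation (cf.\ \cite[Theorem 2.3]{Fuj}) is enough.

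\begin{prop}
\label{model}
Every pair $(X,D)$ has a modification $\pi:X'\to X$, which is an isomorphism over the snc locus, such that $X'$ is $\Q$-factorial, $(X',D')$ is dlt, and
\begin{itemize}
\item[$(\ast)$] for every prime divisor $E\subset X'$, the divisor $K_{X'}+D'$ is pseudoeffective on each component of a very general fibre of $E\to\pi(E)$.
\end{itemize}
\end{prop}
\begin{proof}
Take a log resolution $X_0\to X$ which is an isomorphism over the snc locus. Let $D_0$ be the strict transform of $D$ plus the exceptional divisors. Run the minimal model program for $K_{X_0}+D_0$ over $X$, with scaling of an ample divisor $A_0$. It produces $\Q$-factorial dlt pairs $(X_i,D_i)$ and does not alter the snc locus of $X$. If it stops we let $X'$ be the last variety. Then $K_{X'}+D'$ is nef over $X$ and $(\ast)$ holds.

If it does not stop, the scaling numbers $\lambda_i$ tend to zero, by \cite[Corollary 1.4.2]{BCHM}. The divisor $K_{X_i}+D_i+\lambda_iA_i$ is semiample over $X$ by the base point free theorem. Only finitely many steps contract a divisor, and we let $X'$ be a stage after the last of them. Write $A'$ for the transform of $A_0$ on $X'$. For large $i$ the varieties $X'$ and $X_i$ are isomorphic in codimension one. So over an affine open subset of $X$, the divisor $K_{X'}+D'+\lambda_iA'$ is $\Q$-linearly equivalent to an effective divisor not containing $E$. This divisor restricts to an effective one on a very general fibre of $E$. Letting $i\to\infty$ gives $(\ast)$.
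\end{proof}

\begin{thm}
\label{lift}
Let $\pi:(X',D')\to(X,D)$ be as in Proposition \ref{model}. Then every logarithmic tensor on $(X,D)$ is a logarithmic tensor on $(X',D')$.
\end{thm}
\begin{proof}
Let $\tau$ be such a tensor, and let $P$ be its divisor of poles as a rational section of $T_{X'}(-\log D')^{\otimes k}$. Then $P$ is exceptional. Suppose that $P\neq0$. Replacing $\tau$ by a tensor power, we may assume that $P$ is Cartier. Choose a component $E$ of $P$ as in Lemma \ref{neg} i), and let $F$ be a component of a very general fibre of $E\to\pi(E)$. We will show that $P|_F$ is pseudoeffective, which is a contradiction.

Since $E$ is a component of $D'$, adjunction gives a dlt pair $(E,\Delta_E)$ with $K_E+\Delta_E=(K_{X'}+D')|_E$. Hence $F$ is normal and projective, and $(F,\Delta_F)$ is log canonical, where $\Delta_F:=\Delta_E|_F$. By $(\ast)$, the divisor $K_F+\Delta_F=(K_{X'}+D')|_F$ is pseudoeffective.

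We use the structure of dlt pairs in codimension two (see \cite[Section 3.3]{Kol} and \cite[Section 9]{GKKP}). Near the general point of a prime divisor $B\subset E$ there are two possibilities.
\begin{itemize}
\item[a)] The pair is snc and $B$ lies on a second component of $D'$. Then $B$ has coefficient $1$ in $\Delta_E$.
\item[b)] The pair is analytically the quotient of $(\C^n,\{x=0\})$ by a cyclic group of order $m\geq1$, acting faithfully on each of the first two coordinates $x,u$ and trivially on the others. Then $B$ is the image of $\{x=u=0\}$ and has coefficient $1-1/m$ in $\Delta_E$.
\end{itemize}
So outside a subset of codimension two in $E$, the pair $(X',D')$ is covered by smooth orbifold charts $U\to X'$ which are \'etale in codimension one. Write $E_U$ and $F_U$ for the preimages of $E$ and $F$. In each chart $\tau$ is a holomorphic section of $T_U(-\log D')^{\otimes k}\otimes\mcO(P)$. It does not vanish identically on $E_U$, by the definition of $P$. Hence it does not vanish identically on $F_U$ either.

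There are exact sequences, compatible with changes of chart,
\begin{align*}
0\to\mcO\to T_U(-\log D')|_{E_U}\to T_{E_U}(-\log)\to0,\\
0\to T_{F_U}(-\log)\to T_{E_U}(-\log)|_{F_U}\to\mcO^{\oplus\dim\pi(E)}\to0.
\end{align*}
Here $(-\log)$ refers to the traces of the other components of $D'$. In the first sequence $\mcO$ is spanned by the canonical section $x\partial_x$, where $x$ is an equation of $E_U$. The second holds by generic smoothness, and its last term is the tangent space of $\pi(E)$ at the image of $F$. It follows that $T_U(-\log D')^{\otimes k}|_{F_U}$ has a filtration whose graded pieces are direct sums of bundles $T_{F_U}(-\log)^{\otimes j}$ with $j\geq0$. Project $\tau$ to the first graded piece in which it is non-zero, and then to a suitable summand. We obtain a non-zero map
\begin{align}
\label{polar}
\Omega^1_{F_U}(\log)^{\otimes j}\to\mcO(P)|_{F_U},
\end{align}
defined on the charts over the complement of a subset of codimension two in $F$.

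Let $\nu:Y\to F$ be a log resolution of $(F,\Delta_F)$ with reduced exceptional divisor $G$, and put $\Delta:=\nu^{-1}_\ast\Delta_F+G$. As $(F,\Delta_F)$ is log canonical, $K_Y+\Delta-\nu^\ast(K_F+\Delta_F)$ is effective. Thus $K_Y+\Delta$ is pseudoeffective. Let $q$ be an adapted cover of $(Y,\Delta)$. By a) and b), the bundle $q^\ast\Omega^1(Y,\Delta)$ is the pullback of $\Omega^1_{F_U}(\log)$ at the general point of every divisor not lying over $G$. Over $G$ the map (\ref{polar}) has poles of finite order. So for large $N$ it gives a non-zero map
\begin{align*}
q^\ast\Omega^1(Y,\Delta)^{\otimes j}\to q^\ast\mcO(\nu^\ast P|_F+NG).
\end{align*}
By Theorem \ref{cp}, $\nu^\ast P|_F+NG$ is pseudoeffective. If $H$ is ample on $F$ and $\epsilon>0$ is rational, then $\nu^\ast(P|_F+\epsilon H)+NG$ is big, hence $\Q$-linearly equivalent to an effective divisor. Pushing forward, the same holds for $P|_F+\epsilon H$. Therefore $P|_F$ is pseudoeffective.
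\end{proof}

\subsection{Poisson models}
\label{models}

Theorem \ref{lift} takes us from arbitrary singularities to klt ones. To go further we must use skew-symmetry, because general tensors no longer lift. For instance $\partial_x\otimes\partial_x$ has a pole on the minimal resolution of $\C^2/\pm1$.

\begin{lem}
\label{klt}
Let $X$ be klt and let $\sigma$ be a bivector on its smooth locus. Then $\sigma$ is regular along every divisor $E$ over $X$ with $a(E,X)\leq0$.
\end{lem}
\begin{proof}
The question is local, so we may form the index one cover $\bar X\to X$. It is \'etale in codimension one, $\bar X$ has canonical and hence rational singularities, and $K_{\bar X}$ has a generator $\Theta$. By Theorem \ref{ext}, the form $\iota_\sigma\Theta$ is holomorphic along every divisor over $\bar X$.

Take coordinates $(x,y_2,\ldots,y_n)$ at a general point of $E=\{x=0\}$. Along a divisor $\bar E$ over $\bar X$ which dominates $E$ we have coordinates $(w,y)$ with $x=w^e$. Put $b:=a(E,X)+1\leq1$. Up to a unit,
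\begin{align*}
\Theta=x^b\,\frac{dx}{x}\wedge dy_2\wedge\ldots\wedge dy_n .
\end{align*}
Write $\sigma=\sum_k A_k\,x\partial_x\wedge\partial_{y_k}+\sum_{k<l}C_{kl}\,\partial_{y_k}\wedge\partial_{y_l}$, with $A_k$ and $C_{kl}$ meromorphic in $(x,y)$. Since $dx/x=e\,dw/w$, the form $\iota_\sigma\Theta$ is holomorphic exactly when all the functions $x^bA_k$ and $x^bC_{kl}/w$ are. This gives
\begin{align*}
\mathrm{ord}_xA_k\geq-b\geq-1,\qquad\mathrm{ord}_xC_{kl}>-b\geq-1.
\end{align*}
These orders are integers, so $xA_k$ and $C_{kl}$ are holomorphic.
\end{proof}

\begin{thm}
\label{main}
Let $(X,\sigma)$ be a Poisson variety.
\begin{itemize}
\item[i)] The structure $\sigma$ lifts to every modification $Y\to X$ such that $Y$ has canonical singularities and $K_Y$ is nef over $X$. In particular, it lifts to a modification with $\Q$-factorial terminal singularities.
\item[ii)] Suppose that $X$ is normal and that $D$ is a reduced divisor whose components are Poisson. Then there is a modification $X'\to X$, an isomorphism over the snc locus, such that $X'$ is $\Q$-factorial, $(X',D')$ is dlt, $\sigma$ lifts to $X'$, and all components of $D'$ are Poisson.
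\end{itemize}
\end{thm}
\begin{proof}
For ii), view $\sigma$ as a logarithmic tensor of degree two and apply Proposition \ref{model} and Theorem \ref{lift}.

For i), we may assume by \cite{Kal} that $X$ is normal. Applying ii) with $D=0$ gives a klt modification $X'$ to which $\sigma$ lifts. Choose a common resolution $p:W\to X'$, $r:W\to Y$, and consider
\begin{align*}
P:=p^\ast K_{X'}-r^\ast K_Y=\sum_E\big(a(E,Y)-a(E,X')\big)E.
\end{align*}
Since $K_Y$ is nef over $X$, the divisor $-P$ is nef over $X'$. Since $Y$ is canonical, $p_\ast P$ is effective. So $P$ is effective by Lemma \ref{neg} ii). Every prime divisor $E\subset Y$ therefore satisfies $a(E,X')\leq a(E,Y)=0$, and $\sigma$ is regular along $E$ by Lemma \ref{klt}. Hence $\sigma$ lifts to $Y$.

Finally, by \cite{BCHM} any resolution of $X$ has a minimal model over $X$. This is a $\Q$-factorial terminal $Y$ with $K_Y$ nef over $X$.
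\end{proof}

\begin{rem}
$i)$. Every variety has a unique modification with canonical singularities and relatively ample canonical divisor \cite{BCHM}. By the theorem it is Poisson. So there is also a reduction to canonical singularities which involves no choices.

$ii)$. For surfaces, part i) is the lifting to the minimal resolution. Every Poisson threefold has a Poisson model with isolated singularities, and in any dimension there is one which is smooth in codimension two.

$iii)$. Divisorial contractions and flips extract no divisors, so they preserve Poisson structures. Hence the minimal model program can be run in the Poisson category starting from any projective Poisson variety, however singular.
\end{rem}

\subsection{Stable generalized complex models}
\label{stable}

Let $X$ be a normal variety of dimension $n=2m$ with a generically symplectic Poisson structure $\sigma$. Let $D$ be the divisor of zeros of $\sigma^m$, so that $K_X+D\sim0$. Its components are Poisson subvarieties \cite{Pol}. On the smooth locus, $D$ is where $\J_\sigma$ changes type.

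\begin{defn}
We call $\sigma$ \textsl{log canonical} if $D$ is reduced and the pair $(X,D)$ is log canonical. Equivalently, $\Omega^m$ has at most a simple pole along every divisor over $X$.
\end{defn}

\noindent
We assume this from now on, and write $\Sigma$ for the complement of the snc locus. On $X\setminus\Sigma$ the form $\Omega$ is non-degenerate on $T(-\log D)$, and $\J_\sigma$ is stable.

\subsubsection{A normal form}

Let $\pi:(X',D')\to(X,D)$ be as in Proposition \ref{model}. We have $K_{X'}+D'=\pi^\ast(K_X+D)+G$ with $G$ effective and exceptional, and Lemma \ref{neg} i) together with $(\ast)$ forces $G=0$. By Theorem \ref{lift}, $\sigma$ is a logarithmic bivector on $(X',D')$. Since $G=0$, it is non-degenerate as such on the snc locus.

The components $D_1,\ldots,D_N$ of $D'$ are only $\Q$-Cartier. To make them Cartier we pass, as in \cite{AH}, to the Deligne--Mumford stack
\begin{align*}
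\mcX':=\Big[\mathrm{Spec}_{X'}\bigoplus_{a\in\Z^N}\mcO_{X'}\big(\textstyle\sum_ia_iD_i\big)\,\Big/\,(\C^\ast)^N\Big].
\end{align*}
Near a point $p\in X'$ it has the form $[V/\Gamma]$. Here $\Gamma$ is dual to the finite subgroup of the local class group generated by the $D_i$, and $V$ is the associated cover. This cover is normal, is \'etale over the smooth locus, and has a single point over $p$, which we again call $p$. Number the components through $p$ as $D_1,\ldots,D_s$. Their preimages in $V$, denoted by the same letters, have reduced equations $f_1,\ldots,f_s$. We write $D$ for their sum.

The structure $\sigma$ pulls back to $V$. For a holomorphic function $h$, or a linear combination $h$ of such functions and the $\log f_i$, define $X_h$ by $\iota_{X_h}\Omega=dh$. This vector field is logarithmic on the snc locus. By normality it is a derivation of $\mcO_V$ which preserves each ideal $(f_i)$.

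\begin{prop}
\label{normal}
There is an isomorphism of analytic germs $(V,p)\cong\C^s\times S$ under which $D_i=\{z_i=0\}$. Moreover, $S$ is the product of a smooth germ and a symplectic singularity in the sense of Beauville \cite{Bea}.
\end{prop}
\begin{proof}
The divisors of discrepancy $-1$ over $(V,D)$ lie over those of $(X',D')$, by \cite[Proposition 5.20]{KM}. At the general points of their images the cover is \'etale. Hence $(V,D)$ is dlt and its $D_i$ are irreducible near $p$. So $V$ has rational singularities, and $S:=D_1\cap\ldots\cap D_s$ is normal of codimension $s$ with rational singularities. The scheme $\{f_1=\ldots=f_s=0\}$ is Cohen--Macaulay and generically reduced, so it equals $S$. In particular, along $S_\reg$ the space $V$ is smooth and the $f_i$ are part of a coordinate system.

For $a\in\C^s$ the section $E_a:=\sum_ia_if_i\partial_{f_i}$ of $T(-\log D)|_{S_\reg}$ is independent of the remaining coordinates $y$. We have
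\begin{align}
\label{res}
\iota_{E_a}\Omega=\sum_j(Ba)_j\,\frac{df_j}{f_j}+\rho_a\qquad\text{along }S_\reg,
\end{align}
with $B$ a skew-symmetric matrix of functions and $\rho_a$ a holomorphic $1$--form on $S_\reg$. Restrict the equation $d\Omega=0$ to $S_\reg$ as an equation of logarithmic forms. Its terms with two logarithmic factors show that $B$ is constant, and those with one show that $\rho_a$ is closed.

By Theorem \ref{ext}, $\rho_a$ extends to a closed form on a resolution $r:\widehat S\to S$. Since $R^1r_\ast\mcO=0$, the exponential sequence gives $R^1r_\ast\Z=0$, so this form is exact near $r^{-1}(p)$. As $S$ is normal, it follows that $\rho_a=dt_a$ for a holomorphic function $t_a$ on the germ $S$. We choose $t_a$ linear in $a$ and extend it to $V$.

Now take $a=(1,\ldots,1)$, and put $h:=\sum_j(Ba)_j\log f_j+t_a$ and $e:=X_h$. By (\ref{res}), $e$ agrees with $E_a$ along $S_\reg$ as a logarithmic vector field. Embed the germ $V$ in $\C^s\times\C^M$ by functions $(f,y)$ vanishing at $p$. Then
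\begin{align*}
e(f_j)=f_j\Big(1+\sum_kf_k\,\alpha_{jk}\Big),\qquad e(y_l)=\sum_kf_k\,\beta_{lk},
\end{align*}
for some holomorphic functions $\alpha_{jk}$ and $\beta_{lk}$. Extending these, we obtain an ambient vector field tangent to $V$. It is Euler-like along $\{f=0\}$, and we linearize it as in \cite{BLM}. Near $p$ the flow $\varphi_t$ of $-e$ exists for all real $t\geq0$, and $f\circ\varphi_t$ decays exponentially. Hence the limits
\begin{align*}
z_j:=\lim_{t\to\infty}\exp(t)\,f_j\circ\varphi_t,\qquad y_l':=\lim_{t\to\infty}y_l\circ\varphi_t
\end{align*}
exist uniformly. Each $z_j$ is a unit times $f_j$, and $y'\equiv y$ modulo $(f_1,\ldots,f_s)$. Moreover, $y'$ maps $V$ into $S$. The functions $(z,y')$ generate the maximal ideal of $p$, so they embed $V$ in $\C^s\times S$. Both germs are reduced and irreducible of dimension $n$, so the embedding is an isomorphism.

For the last statement let $u:=\dim\ker B$. The fields $X_{\log f_j}$ are tangent to $S$. By (\ref{res}) they satisfy $X_{\log f_j}(t_a)=-a_j$ on $S$ for $a\in\ker B$. So the functions $t_a$ with $a\in\ker B$ define a map $t:S\to\C^u$, and the coordinate fields of $\C^u$ lift to $S$. Their flows give $S\cong\C^u\times S_0$ with $S_0=t^{-1}(t(p))$.

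The tangent bundle of $S_\reg$ is the quotient of $T(-\log D)$ by the span of the $E_a$. Hence the kernel of $\sigma|_S$ consists of those forms $\iota_{E_a}\Omega$ which have no logarithmic terms. These are the $dt_a$ with $a\in\ker B$. Thus the smooth locus of $S_0$ is symplectic. As $S_0$ has rational singularities, its symplectic form extends to resolutions by Theorem \ref{ext}, which is Beauville's definition.
\end{proof}

\subsubsection{Blowing up}

Resolving the factor $S$ will in general create poles of $\sigma$. The form $\Omega$, however, only becomes degenerate, and it does so in the directions of the fibres. As in the blow-up of a symplectic submanifold, this is repaired by giving the fibres a small area.

\begin{thm}
\label{gc}
Let $(X,\sigma)$ be a normal variety with a generically symplectic, log canonical Poisson structure. Suppose that $\Sigma$ is compact, as it is when $X$ is projective, and let $\mathcal U$ be a neighborhood of $\Sigma$. Then there are a complex orbifold $\widehat\mcX$ and a proper bimeromorphic map $\widehat\mcX\to X$, biholomorphic over $X\setminus\Sigma$, such that $\widehat\mcX$ carries a stable generalized complex structure which equals $\J_\sigma$ over $X\setminus\mathcal U$.
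\end{thm}
\begin{proof}
Let $\mu:\widehat\mcX\to\mcX'$ be the canonical resolution of singularities \cite{BM}. It commutes with local analytic isomorphisms, so it can be performed in the charts. It is a finite composition of blow-ups over the singular locus of $\mcX'$, which lies over $\Sigma$. Write $\widehat V\to V$ for its restriction to a chart as in Proposition \ref{normal}. Every holomorphic vector field on $V$ lifts to $\widehat V$, because its local flow does (cf.\ \cite[Section 4]{GKK}).

In particular the fields $\partial_{z_i}$ lift, and their lifts preserve the exceptional locus. So $(z_1,\ldots,z_s)$ is a submersion on $\widehat V$. The divisor $\widehat D:=\{z_1\cdots z_s=0\}$ thus has normal crossings, and none of its components is exceptional. The form $z_1\cdots z_s\,\Omega$ is holomorphic on $V_\reg=\C^s\times S_\reg$, hence on $\widehat V$ by Theorem \ref{ext}. Therefore $\Omega$ has no poles off $\widehat D$. It is logarithmic at the general points of $\widehat D$, so it is a holomorphic $2$--form on the bundle $A:=T_{\widehat\mcX}(-\log\widehat D)$.

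\begin{itemize}
\item[]\textbf{Claim:} If $v\in A$ is non-zero and $\iota_v\Omega=0$, then the image of $v$ in $T\widehat\mcX$ is a non-zero element of $\ker d\mu$.
\end{itemize}
Here $\ker d\mu$ consists of the tangent vectors that kill all holomorphic functions $g$ pulled back from $V$. The fields $X_g$ and $X_{\log z_i}$ lift to $\widehat V$ and are tangent to $\widehat D$, so they are sections of $A$. Consequently
\begin{align*}
dg(v)=\Omega(X_g,v)=0,\qquad\frac{dz_i}{z_i}(v)=\Omega(X_{\log z_i},v)=0.
\end{align*}
The first equation says that the image of $v$ lies in $\ker d\mu$. The kernel of $A\to T\widehat\mcX$ is contained in the span of the $z_i\partial_{z_i}$, so the second shows that this image is non-zero. This proves the Claim.

Next we construct the area form. There is an effective divisor $G$ lying over $\Sigma$ such that $\mcO(-G)$ is $\mu$-ample and $\mu$ is a local isomorphism off $G$. Over each chart, a relative projective embedding gives $\mcO(-G)$ a metric whose curvature is positive on $\ker d\mu$. This property is preserved when we average over $\Gamma$ and patch the weights with a partition of unity pulled back from $X'$. It is a condition only at points of $G$, and $\mcO(-G)$ is trivial off $G$. So we may take the metric to be flat outside a compact subset of the preimage of $\mathcal U$. Its curvature is then a closed real $2$--form $\kappa$, with compact support over $\mathcal U$, such that $\kappa(v,Iv)>0$ for all non-zero $v\in\ker d\mu$. Here $I$ is the complex structure.

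We show that $\im\Omega+\epsilon\kappa$ is non-degenerate on $A$ for all small $\epsilon>0$. Off the support of $\kappa$ this follows from the Claim. If it failed on the support, there would be $\epsilon_j\to0$ and unit vectors $v_j\in A$, converging to some $v$, with
\begin{align*}
\iota_{v_j}(\im\Omega+\epsilon_j\kappa)=0.
\end{align*}
In the limit $\iota_v\im\Omega=0$, and so $\iota_v\Omega=0$ as $\Omega$ has type $(2,0)$. For the same reason $\im\Omega(v_j,Iv_j)=0$. Evaluating the displayed equation on $Iv_j$ therefore gives $\kappa(v_j,Iv_j)=0$, and hence $\kappa(v,Iv)=0$. This contradicts the Claim and the positivity of $\kappa$.

By Lemma \ref{spinor}, the spinors $z_1\cdots z_s\,e^{\Omega+i\epsilon\kappa}$ define a stable generalized complex structure on $\widehat\mcX$. Over $X\setminus\mathcal U$ we have $\kappa=0$, so there it is $\J_\sigma$.
\end{proof}

\begin{rem}
$i)$. The hypothesis on $\sigma$ is necessary for a model of this kind. If $\Omega$ becomes logarithmic along a normal crossing divisor on some bimeromorphic orbifold model, then $\Omega^m$ has at most simple poles along all divisors over $X$.

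$ii)$. The construction changes nothing outside $\mathcal U$. It can therefore be carried out inside any generalized complex manifold with an open subset isomorphic to a neighborhood of $\Sigma$.
\end{rem}

\begin{ex}
Let $Z$ be a projective surface with a Poisson structure vanishing to first order along a smooth curve $C$. The Hilbert scheme $Z^{[k]}$ inherits a generically symplectic Poisson structure \cite{Bot}. The pair $(Z^k,\sum_i\mathrm{pr}_i^\ast C)$ is snc, the quotient map to the symmetric product is \'etale in codimension one, and the Hilbert--Chow morphism is crepant. So the structure on $Z^{[k]}$ is log canonical and Theorem \ref{gc} applies. Log canonicity is an open condition in families. Hence the theorem also applies to all small deformations of these Poisson manifolds, and to small deformations of projective ones with normal crossing divisor, such as generically symplectic toric Poisson manifolds.
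\end{ex}

\subsection{A remark on the remaining singularities}
\label{limits}

Theorem \ref{main} i) cannot be improved to a resolution by manifolds, or even by orbifolds. Let $X$ be the closure of the minimal nilpotent orbit of $\mathfrak{so}(8,\C)$, with its linear Poisson structure. It is the $10$--dimensional cone over the Grassmannian $Q$ of isotropic planes in $\C^8$. The polarization $L$ generates $\mathrm{Pic}(Q)$, and $-K_Q=5L$. Hence $X$ is factorial, and the vertex is an isolated terminal singularity with simply connected link. In particular the vertex is not a quotient singularity.

The section $\sigma^5$ generates $-K_X$. It therefore has a pole along every exceptional divisor over $X$, all discrepancies being positive. So a normal modification to which $\sigma$ lifts has no exceptional divisors, and as $X$ is factorial it is an isomorphism. Thus $X$ is its own only normal Poisson model. It is nevertheless resolved by Theorem \ref{gc}, with $D=0$.

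If $\sigma$ is generically symplectic but not log canonical, Theorem \ref{main} ii) still applies to the reduced type change divisor. However, $\sigma$ then degenerates as a logarithmic bivector along some components of $D'$, and the proof of Proposition \ref{normal} breaks down there. We do not know whether every such structure has a generalized complex orbifold model whose type changes along a divisor with normal crossing support.

\end{document}
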